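\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\DeclareMathOperator*{\E}{\mathbb{E}}
\newcommand{\pred}{\mathrm{pred}}
\newcommand{\sink}{\mathrm{sink}}
\newcommand{\Peb}{\mathit{Peb}}
\newcommand{\Lift}{\mathrm{Lift}}
\newcommand{\Gen}{\mathrm{Gen}}
\newcommand{\norm}[1]{\lVert #1\rVert}

\title{Monotone Quantum Space Lower Bounds from Reversible Pebbling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The size of approximate span programs bounds the space of bounded-error quantum algorithms from below. For monotone programs of this kind, the best size lower bound has been quasi-polynomial (Jeffery 2020). We show that on lifted pebbling formulas their size is determined by reversible pebbling: for a fixed graph of reversible pebbling price~$s$, gadgets of size~$M$, and any constant error, the optimal size is $\Theta(M^s)$. We deduce that directed connectivity on $\nu$ vertices needs size $\nu^{\Theta(\log\nu)}$, and that a function with linear-size monotone circuits needs size $2^{N/\mathrm{polylog}\,N}$. The same method gives an optimal bound of $2^{\Omega(N)}$ for a function in~$\mathsf P$. We also show that approximation can reduce the monotone span program size of a partial function exponentially.
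\end{abstract}

\section{Introduction}

This paper proves lower bounds for a monotone model of space-bounded quantum computation by relating it to a pebble game. We first describe the model and the game, and then explain what the relation between them yields.

\subsection{Span Programs and Quantum Space}

A \emph{span program}~\cite{KW93} is a matrix whose columns are switched on by input literals. It accepts when a target vector lies in the span of the columns that are on. Over the complex numbers one can also measure the lengths of the vectors that witness acceptance and rejection. The resulting \emph{complexity} of span programs characterizes quantum query complexity~\cite{Rei09}.

To model algorithms that err on both sides, one lets a witness of acceptance put a little weight on columns that are off. This gives the \emph{approximate span programs} of Ito and Jeffery~\cite{IJ19}. Jeffery~\cite{Jef20} proved that the logarithm of approximate span program size is, up to a constant factor, a lower bound on the space of bounded-error unitary quantum algorithms.

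Superpolynomial lower bounds for general span programs are out of reach, so it is natural to study \emph{monotone} programs, in which no column is labelled by a negated variable. The programs behind the quantum algorithms for undirected connectivity~\cite{BR12} and effective resistance~\cite{IJ19} are of this type. Jeffery identified a corresponding class of \emph{monotone phase estimation algorithms}, whose space is bounded from below by the logarithm of approximate monotone span program size.

Exact monotone span programs are by now well understood. After the quasi-polynomial bound of~\cite{BGW99}, exponential bounds were proved in~\cite{RPRC16} and strongly exponential ones in~\cite{PR17}. Such bounds follow from lifting theorems for Nullstellensatz degree~\cite{PR18,dRMNPRV20}. All these proofs compare ranks of matrices and take no account of the lengths of witnesses. On the quantum side they apply only to algorithms with one-sided error.

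For approximate programs much less has been known. Using approximate rank, Jeffery~\cite{Jef20} obtained a lower bound of $2^{(\log N)^{2-o(1)}}$ for an explicit function of $N$ variables, and we know of no later improvement. This left open whether any explicit function needs approximate monotone span programs of exponential size. It also left open whether such programs can decide directed connectivity in polynomial size. The latter is a monotone version of the question whether $\mathsf{NL}$ is contained in quantum logarithmic space (see~\cite{AE25}).

\subsection{Pebble Games}

In Bennett's \emph{reversible pebble game}~\cite{Ben89}, a pebble may be put on or taken off a vertex of a directed acyclic graph (DAG) whenever all predecessors of that vertex carry pebbles. The number of pebbles needed to reach the sink is the \emph{reversible pebbling price}. Potechin~\cite{Pot17} and Chan and Potechin~\cite{CP14} combined this game with Fourier analysis to prove lower bounds for monotone switching networks.

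De~Rezende, Meir, Nordstr\"om and Robere~\cite{dRMNR20} showed that reversible pebblings are the same as Nullstellensatz refutations of pebbling formulas, with time corresponding to size and space to degree. The statement about degree was first proved in~\cite{dRMNPRV20}. The idea is to regard monomials as pebble configurations. A monomial multiple of a vertex axiom is then a difference of two configurations, that is, an edge of a graph. The existence of a refutation thus becomes a question about connectivity in this graph.

\subsection{Our Contributions}

We answer both questions above. Our main result, Theorem~\ref{thm:main}, determines the size and the complexity of approximate monotone span programs for lifted pebbling formulas in terms of reversible pebbling price. The following theorem collects the resulting lower bounds, which are stated in full in Section~\ref{sec:apps}.

\begin{theorem}\label{thm:intro}
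For approximate monotone span programs with any constant error:
\begin{enumerate}
\item Directed $st$-connectivity on $\nu$ vertices needs size $\nu^{\Omega(\log \nu)}$.
\item An explicit function of $N$ variables with monotone circuits of size $O(N)$ needs size $2^{\Omega(N/\log^7 N)}$.
\item An explicit function of $N$ variables in $\mathsf P$ needs size $2^{\Omega(N)}$.
\end{enumerate}
\end{theorem}

The first and third bounds are optimal up to the constant in the exponent. The first extends Potechin's separation of monotone $\mathsf L$ from monotone $\mathsf{NL}$~\cite{Pot17} to bounded-error quantum algorithms. The third raises the space lower bound for these algorithms from $(\log N)^{2-o(1)}$ to $\Omega(N)$.

One might hope to obtain these results by converting approximate programs into exact ones, or by lifting Nullstellensatz degree as in the exact case. Theorem~\ref{thm:sep} shows that neither works in general. It gives a formula of large Nullstellensatz degree whose lifted version has approximate programs of linear size, although exact programs need exponential size.

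This is where the correspondence of~\cite{dRMNR20} enters. A degree lower bound is certified by a linear functional called a \emph{design}, and in general the values of a design can be enormous. When refutability is a matter of connectivity, however, the indicator function of a connected component is a design, and its values are $0$ and~$1$. We prove that designs with small values do lift to approximate programs.

In the proof we use the design as a signed weighting of the witnesses of rejection for $0$-inputs. The weighted average is a candidate witness of rejection for a $1$-input. Since the design has small values, Parseval's identity shows that this vector is short. That step is in the style of~\cite{Pot17,CP14} and of the pattern matrix method~\cite{She11}. The candidate only nearly vanishes on the columns that are on, which is not enough, because witnesses of acceptance can be arbitrarily long. The main new step corrects it so that it vanishes exactly while remaining short. The correction is an orthogonal projection onto a space whose dimension we estimate as in the rank arguments of Pitassi and Robere~\cite{PR17,PR18}.

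\subsection{Outline of This Paper}

Section~\ref{sec:prelims} contains the definitions. Section~\ref{sec:main} relates reversible pebbling to approximate span programs, and Section~\ref{sec:apps} derives the lower bounds and the separation. Section~\ref{sec:concl} lists some open questions.

\section{Preliminaries}\label{sec:prelims}

Logarithms are binary, $[n]=\{1,\dots,n\}$, and $\norm{\cdot}$ is the Euclidean norm. Expectations are over uniform distributions. For a function $g$ we write $\norm{g}_2=(\E|g|^2)^{1/2}$.

\subsection{Span Programs}

A \emph{monotone span program} on variables $w_1,\dots,w_N$ consists of a complex matrix $A$ and a target vector~$\tau$. Each column of $A$ is labelled by a variable or by one of the constants $0$ and~$1$. The \emph{size} is the number of columns. A column is \emph{on} for an input $w$ if its label evaluates to~$1$, and \emph{off} otherwise.

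A \emph{negative witness} for $w$ is a row vector $\omega$ such that $\omega\tau=1$ and $\omega A$ vanishes on the columns that are on. Its size is $\norm{\omega A}^2$. A \emph{positive witness} is a vector $h$ with $Ah=\tau$. Its size is $\norm h^2$, and its \emph{error} for $w$ is the sum of $|h_j|^2$ over the columns $j$ that are off.

\begin{definition}[\cite{IJ19,Jef20}]\label{def:approx}
Let $0\le\kappa<1$. A program \emph{$\kappa$-approximates} a partial Boolean function $f$ if there are numbers $W_-,W_+>0$ such that
\begin{enumerate}
\item every $0$-input has a negative witness of size at most $W_-$;
\item every $1$-input has a positive witness of size at most $W_+$ and error at most $\kappa/W_-$.
\end{enumerate}
The \emph{complexity} of the program is the least possible value of $\sqrt{W_-W_+}$.
\end{definition}

For $\kappa=0$ this is the usual notion, and we call the program \emph{exact}. A program for $f$ is also a program for each restriction of $f$ to a smaller domain. Variables can be fixed by relabelling columns.

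We use the following result only to translate our bounds into statements about algorithms, and refer to~\cite{Jef20} for the definition of the model.

\begin{theorem}[\cite{Jef20}]\label{thm:jeffery}
If $f$ has a bounded-error monotone phase estimation algorithm that uses space~$\sigma$, then for a constant $\kappa<1$ there is a monotone span program of size $2^{O(\sigma)}$ that $\kappa$-approximates~$f$.
\end{theorem}

\subsection{Designs and Lifted Formulas}

Let $F$ be an unsatisfiable CNF formula on variables $x_1,\dots,x_n\in\{0,1\}$. We also use the variables $\xi_i=2x_i-1$, so that $+1$ means true. We write $x_T=\prod_{i\in T}x_i$ and $\xi_T=\prod_{i\in T}\xi_i$. Polynomials are identified with the functions that they define on the cube. For a clause $C$, let $I_C\subseteq[n]$ be its set of variables, and let $A_C$ be the indicator function of the event that $C$ is false.

\begin{definition}\label{def:design}
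A \emph{$d$-design} for $F$ (see~\cite{Bus98}) is a real linear functional $D$ on the polynomials of degree at most $d$ such that $D(1)=1$ and
\[
D(A_C\,\xi_T)=0\quad\text{whenever } C\in F,\ \ T\cap I_C=\emptyset,\ \ |T|+|I_C|\le d .
\]
We call the design \emph{bounded} if $|D(\xi_T)|\le 3^{|T|}$ for all $T$ with $|T|\le d$.
\end{definition}

We turn $F$ into a monotone function as in~\cite{RM99}, using the gadget of~\cite{She11}. Let $M=2m$. The set of \emph{pointers} is $\Lambda=[m]\times\{\pm1\}$, and a \emph{table} is a matrix $y\in\{\pm1\}^{n\times m}$. In row $i$, the pointer $(a,\sigma)$ reads the value $\sigma y_{i,a}$. For $I\subseteq[n]$ and $\alpha\in\Lambda^I$, let $y[\alpha]\in\{\pm1\}^I$ list the values read by~$\alpha$. We regard it as an assignment to the variables $\xi_i$ with $i\in I$.

\begin{definition}\label{def:lift}
The partial function $\Lift_M(F)$ has a variable $w_{C,\alpha}$ for each $C\in F$ and each $\alpha\in\Lambda^{I_C}$.
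\begin{enumerate}
\item Each $\pi\in\Lambda^n$ gives a $1$-input $w^\pi$, where $w^\pi_{C,\alpha}=1$ if and only if $\alpha$ is the restriction $\pi_C$ of $\pi$ to~$I_C$.
\item Each table $y$ gives a $0$-input $w^y$, where $w^y_{C,\alpha}=1$ if and only if $y[\alpha]$ satisfies~$C$.
\end{enumerate}
\end{definition}

Since $y[\pi]$ falsifies some clause, $w^\pi\le w^y$ never holds. Hence $\Lift_M(F)$ extends to a total monotone function.

\subsection{Reversible Pebbling and Pebbling Formulas}

Let $G$ be a DAG with vertex set $[n]$ and a single sink~$z$, and let $\pred(v)$ be the set of immediate predecessors of~$v$. A \emph{configuration} is a set of vertices. Two configurations $U$ and $U\cup\{v\}$ with $v\notin U$ are \emph{adjacent} if $\pred(v)\subseteq U$.

A \emph{reversible pebbling} in \emph{time} $t$ is a sequence $P_0,\dots,P_t$ in which consecutive configurations are adjacent, $P_0=P_t=\emptyset$, and some $P_i$ contains~$z$. Its \emph{space} is $\max_i|P_i|$. The \emph{reversible pebbling price} of $G$ is the least space of such a pebbling.

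The formula $\Peb_G$ has one clause for each vertex $v$, saying that $v$ is true if all its predecessors are, and one clause saying that $z$ is false. The indicator functions of their falsification are
\[
A_v=x_{\pred(v)}(1-x_v)\qquad\text{and}\qquad A_\sink=x_z .
\]

The function $\Lift_M(\Peb_G)$ has a natural total extension $\Gen_{G,M}$, a version of the generation problem of~\cite{RM99}. Call a pair $(v,p)\in[n]\times\Lambda$ \emph{generated} if there is an $\alpha\in\Lambda^{\pred(v)\cup\{v\}}$ such that $\alpha_v=p$, $w_{v,\alpha}=1$, and $(u,\alpha_u)$ is generated for every $u\in\pred(v)$. The function accepts if some $(z,p)$ with $w_{\sink,p}=1$ is generated.

On input $w^\pi$ all pairs $(v,\pi_v)$ are generated, so the function accepts. On input $w^y$ every generated pair reads the value true, so the function rejects. If $G$ has indegree at most~$2$, the definition describes a monotone circuit whose size is linear in the number of variables.

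\section{Reversible Pebblings and Approximate Span Programs}\label{sec:main}

The goal of this section is the following theorem.

\begin{theorem}\label{thm:main}
Let $G$ be a single-sink DAG with $n$ vertices and reversible pebbling price~$s$, and let $t$ be the time of some reversible pebbling of $G$ in space~$s$. Let $M\ge18$ be even and let $0\le\kappa<1$.
\begin{enumerate}
\item $\Lift_M(\Peb_G)$ has an exact monotone span program of size at most $tM^s$ and complexity at most $tM^{s/2}$.
\item Every monotone span program that $\kappa$-approximates $\Lift_M(\Peb_G)$ has
\begin{equation}\label{eq:bounds}
\text{size}\ \ge\ \frac{(1-\sqrt\kappa)^2}{8}\left(\frac{Ms^2}{140\,n^2}\right)^{s}
\qquad\text{and}\qquad
\text{complexity}\ \ge\ (1-\sqrt\kappa)\left(\frac{M}{18}\right)^{s/2}.
\end{equation}
\end{enumerate}
In particular, for fixed $G$ and $\kappa$ the optimal size is $\Theta(M^s)$ and the optimal complexity is $\Theta(M^{s/2})$.
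\end{theorem}

Item~1 is proved in Section~\ref{sec:upper}. Item~2 follows by combining Lemma~\ref{lem:design} and Theorem~\ref{thm:lift}, which are proved in Sections~\ref{sec:design} and~\ref{sec:lift}.

\subsection{From Pebbling to Span Program}\label{sec:upper}

We use the switching network that is associated with a reversible pebbling in~\cite{Pot17,CP14}. Let $P_r$ be the first configuration of the given pebbling that contains~$z$, so that $r+1\le t$. The network has a node $(i,\alpha)$ for each $0\le i\le r$ and $\alpha\in\Lambda^{P_i}$, and one additional end node. The start node is the only node with $i=0$.

Suppose that step $i$ changes the vertex~$v$. For each $\alpha\in\Lambda^{P_{i-1}\cup P_i}$ we join $(i-1,\alpha|_{P_{i-1}})$ to $(i,\alpha|_{P_i})$. This edge is labelled by $w_{v,\alpha'}$, where $\alpha'$ is the restriction of $\alpha$ to $\pred(v)\cup\{v\}$. We also join each $(r,\alpha)$ to the end node by an edge labelled $w_{\sink,\alpha_z}$. There are at most $tM^s$ edges.

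The span program has a row for each node and a column for each edge. The column is the difference of the unit vectors of the two endpoints. The target is the unit vector of the start node minus that of the end node.

On input $w^\pi$, the restrictions of $\pi$ form a path of $r+1$ edges from start to end, all of which are on. The corresponding telescoping sum is a positive witness of size at most $t$ and error~$0$.

On input $w^y$, consider the component of the start node in the graph of edges that are on. Every node $(i,\alpha)$ in it has $y[\alpha]$ all true, since this property is preserved along such edges in both directions. Hence no edge from this component to the end node is on. The indicator vector of the component is therefore a negative witness of size at most $tM^s$. This proves item~1.

\subsection{From Pebbling Price to Bounded Design}\label{sec:design}

The design in the next lemma is the one underlying~\cite{dRMNPRV20,dRMNR20}. What matters for us is that it is bounded.

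\begin{lemma}\label{lem:design}
If $G$ has reversible pebbling price $s$, then $\Peb_G$ has a bounded $(s-1)$-design.
\end{lemma}

\begin{proof}
Consider the graph on the configurations of size at most $s-1$, with edges between adjacent configurations. Let $\mathcal K$ be the component of~$\emptyset$. No member of $\mathcal K$ contains~$z$, since walking to it and back would be a pebbling in space $s-1$. For $|U|\le s-1$, put $D(x_U)=1$ if $U\in\mathcal K$ and $D(x_U)=0$ otherwise, and extend $D$ linearly. Then $D(1)=1$.

Let $C$ be a clause, and let $U$ be disjoint from $I_C$ with $|U|+|I_C|\le s-1$. If $C$ is the sink clause, then $D(A_Cx_U)=D(x_{U\cup\{z\}})=0$. If $C$ is the clause of a vertex $v$, then
\[
A_Cx_U=x_{U\cup\pred(v)}-x_{U\cup\pred(v)\cup\{v\}} .
\]
These two configurations are adjacent, so again $D(A_Cx_U)=0$. Finally,
\[
\xi_T=\sum_{U\subseteq T}(-1)^{|T\setminus U|}\,2^{|U|}\,x_U .
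\]
It follows that $D$ is a design, and that $|D(\xi_T)|\le\sum_{U\subseteq T}2^{|U|}=3^{|T|}$.
\end{proof}

\subsection{From Bounded Design to Lower Bound}\label{sec:lift}

\begin{theorem}\label{thm:lift}
Let $F$ be an unsatisfiable CNF formula on $n$ variables that has a bounded $(s-1)$-design, where $1\le s\le n$. Let $M\ge18$ be even and let $0\le\kappa<1$. Then every monotone span program that $\kappa$-approximates $\Lift_M(F)$ satisfies~\eqref{eq:bounds}.
\end{theorem}

Fix such a program, with $S$ columns and with parameters $W_-$ and $W_+$ as in Definition~\ref{def:approx}. For each table $y$ choose a negative witness $\omega_y$ for $w^y$ of size at most $W_-$, and put $u(y)=\omega_yA$. We write $u_j(y)$ for the entry in column $j$, and $u^{C,\alpha}(y)$ for the block of entries in the columns labelled $w_{C,\alpha}$. The entries in columns labelled $1$ are zero, and
\begin{equation}\label{eq:vanish}
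u^{C,\alpha}(y)=0\quad\text{unless $y[\alpha]$ falsifies $C$.}
\end{equation}

For each $\pi\in\Lambda^n$ choose a positive witness $h_\pi$ for $w^\pi$ as in Definition~\ref{def:approx}. Then $u(y)h_\pi=\omega_y\tau=1$ for all $y$ and~$\pi$. For a complex-valued function $g$ of the table, put $u_g=\E_y[g(y)u(y)]$, so that $u_gh_\pi=\E_y g$. Apply the Cauchy--Schwarz inequality separately to the columns that are off and to those that are on for~$w^\pi$. This gives
\begin{equation}\label{eq:basic}
\Bigl|\E_y g\Bigr|\ \le\ \sqrt{\kappa/W_-}\;\norm{u_g}
+\sqrt{W_+}\,\Bigl(\sum_{C\in F}\bigl\lVert\E_y[g\,u^{C,\pi_C}]\bigr\rVert^2\Bigr)^{1/2}.
\end{equation}
We will use this inequality with two choices of $g$, both obtained from the design~$D$.

Define $\lambda=\sum_{|T|<s}D(\xi_T)\,\xi_T$. Then $\E_\xi[\lambda q]=D(q)$ for every polynomial $q$ of degree less than~$s$. Let $\lambda^C$ be obtained from $\lambda$ by fixing the variables of $C$ so that $C$ is false, and write
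\[
\lambda^C=\sum_{T\subseteq[n]\setminus I_C}c_{C,T}\,\xi_T .
\]
Since $c_{C,T}=2^{|I_C|}\E_\xi[\lambda A_C\xi_T]$, the definition of a design gives
\begin{equation}\label{eq:coeffzero}
c_{C,T}=0\quad\text{if } |T|+|I_C|<s .
\end{equation}
Since $D$ is bounded, we also have
\begin{equation}\label{eq:coeffsmall}
|c_{C,T}|\le\sum_{J\subseteq I_C}3^{|T|+|J|}=3^{|T|}4^{|I_C|}
\qquad\text{and}\qquad
\norm\lambda_2^2\le 9^s\sum_{k<s}\binom nk\le\Bigl(\frac{9en}{s}\Bigr)^s .
\end{equation}

Put $\lambda_\pi(y)=\lambda(y[\pi])$. For fixed $\pi$ and random $y$ the string $y[\pi]$ is uniform, so $\E_y\lambda_\pi=1$ and $\norm{\lambda_\pi}_2=\norm\lambda_2$. By~\eqref{eq:vanish},
\begin{equation}\label{eq:restrict}
\lambda_\pi(y)\,u^{C,\pi_C}(y)=\lambda^C(y[\pi])\,u^{C,\pi_C}(y).
\end{equation}
Finally, put
\[
\chi_\pi(y)=\xi_{[n]}(y[\pi])\in\{\pm1\}
\qquad\text{and}\qquad
\beta=\sum_{k=s}^n\binom nk m^{-k}.
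\]
From $\binom nk\le(en/k)^k$ and a geometric series we get
\begin{equation}\label{eq:beta}
\beta\le2\Bigl(\frac{en}{sm}\Bigr)^s\quad\text{if } m\ge 2en/s .
\end{equation}

We need two claims, whose proofs are postponed to the end of the section. The first controls lengths, and the second supplies the correction.

\begin{claim}\label{cl:average}
Let $v$ be a vector-valued function of the table, let $J\subseteq[n]$, and let $q=\sum_{T\subseteq J}c_T\xi_T$. For random $\pi\in\Lambda^J$,
\[
\E_\pi\Bigl\lVert\E_y\bigl[q(y[\pi])\,v(y)\bigr]\Bigr\rVert^2\ \le\ \max_{T\subseteq J}\bigl(|c_T|^2m^{-|T|}\bigr)\cdot\E_y\norm{v(y)}^2 .
\]
\end{claim}

\begin{claim}\label{cl:correct}
There are functions $\rho_\pi$ of the table, one for each $\pi\in\Lambda^n$, such that $\E_\pi\norm{\rho_\pi}_2^2\le S\beta$ and
\[
\E_y\bigl[\lambda_\pi\,(1-\chi_\pi\rho_\pi)\,u^{C,\pi_C}\bigr]=0\quad\text{for all $\pi$ and all $C\in F$.}
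\]
\end{claim}

\begin{proof}[Proof of Theorem~\ref{thm:lift}]
As $D$ is bounded and $m\ge9$, Claim~\ref{cl:average} with $q=\lambda$ and $v=u$ gives $\E_\pi\norm{u_{\lambda_\pi}}^2\le W_-$. Hence
\begin{equation}\label{eq:short}
\E_\pi\norm{u_{\lambda_\pi}}\le\sqrt{W_-}.
\end{equation}

We begin with the complexity. Fix a clause $C$, condition on $\pi_C=\alpha$, and apply Claim~\ref{cl:average} with $J=[n]\setminus I_C$, $q=\lambda^C$ and $v=u^{C,\alpha}$. Each $\alpha$ has probability $M^{-|I_C|}$. By~\eqref{eq:coeffzero} and~\eqref{eq:coeffsmall}, every nonzero coefficient satisfies
\[
M^{-|I_C|}\,|c_{C,T}|^2m^{-|T|}\ \le\ (16/M)^{|I_C|}(18/M)^{|T|}\ \le\ (18/M)^s .
\]
Using~\eqref{eq:restrict} and summing over $C$ and $\alpha$, we obtain
\[
\E_\pi\sum_{C}\bigl\lVert\E_y[\lambda_\pi u^{C,\pi_C}]\bigr\rVert^2
\ \le\ (18/M)^s\sum_{C,\alpha}\E_y\norm{u^{C,\alpha}(y)}^2
\ \le\ (18/M)^s\,W_- .
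\]
Now take $g=\lambda_\pi$ in~\eqref{eq:basic} and average over~$\pi$. Together with~\eqref{eq:short} this gives
\[
1\le\sqrt\kappa+(18/M)^{s/2}\sqrt{W_-W_+},
\]
which is the bound on the complexity.

For the size we may assume $Ms^2\ge140n^2$, since otherwise the bound is less than~$1$. In particular~\eqref{eq:beta} applies. Take $g=\lambda_\pi(1-\chi_\pi\rho_\pi)$. By Claim~\ref{cl:correct} the last term of~\eqref{eq:basic} is zero, however large $W_+$ may be. Since $\E_y|g-\lambda_\pi|\le\norm\lambda_2\norm{\rho_\pi}_2$ and $\norm{u(y)}\le\sqrt{W_-}$ for all $y$, we have
\[
\Bigl|\E_y g\Bigr|\ge1-\norm\lambda_2\norm{\rho_\pi}_2
\qquad\text{and}\qquad
\norm{u_g}\le\norm{u_{\lambda_\pi}}+\norm\lambda_2\norm{\rho_\pi}_2\sqrt{W_-}.
\]
Put $\eta=\norm\lambda_2\sqrt{S\beta}$. Averaging~\eqref{eq:basic} over $\pi$ and using~\eqref{eq:short} gives $1-\eta\le\sqrt\kappa\,(1+\eta)$. Therefore $\eta\ge(1-\sqrt\kappa)/2$. By~\eqref{eq:coeffsmall} and~\eqref{eq:beta},
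\[
S\ \ge\ \frac{(1-\sqrt\kappa)^2}{4\,\norm\lambda_2^2\,\beta}\ \ge\ \frac{(1-\sqrt\kappa)^2}{8}\left(\frac{Ms^2}{18e^2n^2}\right)^s .
\]
The bound on the size follows because $18e^2<140$.
\end{proof}

It remains to prove the claims. For $T\subseteq[n]$ and $a\in[m]^T$, let $\psi_{T,a}(y)=\prod_{i\in T}y_{i,a_i}$. These are distinct characters of $\{\pm1\}^{n\times m}$, so they are orthonormal. If $\pi$ has positions $a_i$ and signs $\sigma_i$, then $\xi_T(y[\pi])=\sigma_T\,\psi_{T,a|_T}(y)$, where $\sigma_T=\prod_{i\in T}\sigma_i$.

\begin{proof}[Proof of Claim~\ref{cl:average}]
Let $\hat v(T,a)=\E_y[\psi_{T,a}(y)v(y)]$. The vector to be estimated is $\sum_Tc_T\,\sigma_T\,\hat v(T,a|_T)$. Averaging its squared norm over the signs removes all cross terms. Averaging over the positions then gives
\[
\sum_{T\subseteq J}|c_T|^2m^{-|T|}\sum_{a\in[m]^T}\norm{\hat v(T,a)}^2 .
\]
By Parseval's identity, $\sum_{T,a}\norm{\hat v(T,a)}^2\le\E_y\norm{v(y)}^2$.
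\end{proof}

\begin{proof}[Proof of Claim~\ref{cl:correct}]
Let $\mathcal V$ be the span of all functions $\psi_{R,a}\cdot u_j$, where $j$ is a column, $|R|\le n-s$, and $a\in[m]^R$. This space does not depend on $\pi$, and
\begin{equation}\label{eq:dim}
\dim\mathcal V\ \le\ S\sum_{k=s}^n\binom nk m^{n-k}\ =\ S\beta m^n .
\end{equation}

Let $j$ be a column labelled $w_{C,\pi_C}$. Wherever $u_j(y)\ne0$, the string $y[\pi]$ has the falsifying values on~$I_C$. Hence, with a sign that depends only on $C$,
\[
\lambda_\pi\chi_\pi u_j=\pm\sum_{T\subseteq[n]\setminus I_C}c_{C,T}\;\xi_{[n]\setminus(I_C\cup T)}(y[\pi])\;u_j .
\]
By~\eqref{eq:coeffzero}, only sets with $|I_C\cup T|\ge s$ contribute. Therefore
\begin{equation}\label{eq:member}
\lambda_\pi\chi_\pi u_j\in\mathcal V .
\end{equation}

Let $\Pi$ be the orthogonal projection onto the space of complex conjugates of members of $\mathcal V$, and put $\rho_\pi=\Pi\chi_\pi$. Then $\E_y[(\chi_\pi-\rho_\pi)\varphi]=0$ for every $\varphi\in\mathcal V$. Since $\chi_\pi^2=1$, it follows from~\eqref{eq:member} that
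\[
\E_y\bigl[\lambda_\pi(1-\chi_\pi\rho_\pi)u_j\bigr]=\E_y\bigl[(\chi_\pi-\rho_\pi)\cdot\lambda_\pi\chi_\pi u_j\bigr]=0 .
\]
Up to sign, $\chi_\pi$ is uniformly distributed over the $m^n$ orthonormal functions $\psi_{[n],a}$. Thus
\[
\E_\pi\norm{\rho_\pi}_2^2=m^{-n}\sum_{a\in[m]^n}\norm{\Pi\psi_{[n],a}}_2^2\ \le\ m^{-n}\operatorname{tr}\Pi\ \le\ S\beta . \qedhere
\]
\end{proof}

Neither~\eqref{eq:dim} nor~\eqref{eq:member} uses that $D$ is bounded. They give a short proof of the known lifting theorem for exact programs, which we need in Section~\ref{sec:doubling}.

\begin{proposition}[essentially \cite{PR17,PR18}]\label{pr:exact}
If $F$ has an $(s-1)$-design, where $1\le s\le n$, and $m\ge2en/s$, then every exact monotone span program for $\Lift_{2m}(F)$ has size at least $2^{s-1}$.
\end{proposition}

\begin{proof}
Now $h_\pi$ is supported on columns that are on for $w^\pi$. Multiplying $u(y)h_\pi=1$ by $\lambda_\pi\chi_\pi$ and using~\eqref{eq:member} shows that $\lambda_\pi\chi_\pi\in\mathcal V$. This function equals $\chi_\pi$ plus a combination of characters $\psi_{R,a}$ with $R\ne[n]$. So $\mathcal V$ contains $m^n$ linearly independent functions. By~\eqref{eq:dim} we get $S\ge1/\beta$, and by~\eqref{eq:beta} this is at least $2^{s-1}$.
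\end{proof}

\section{Lower Bounds from Reversible Pebbling}\label{sec:apps}

We now apply the results of Section~\ref{sec:main} to particular formulas. In the next three theorems, $\kappa<1$ is an arbitrary constant. The first shows that approximate programs cannot improve on Savitch's algorithm.

\begin{theorem}\label{thm:stconn}
Every monotone span program that $\kappa$-approximates directed $st$-connectivity on $\nu$ vertices has size and complexity $\nu^{\Omega(\log\nu)}$.
\end{theorem}

Repeated squaring gives monotone formulas, and hence exact programs, of size $\nu^{O(\log\nu)}$, so this is tight. The second theorem separates monotone circuits from approximate programs almost as far as possible.

\begin{theorem}\label{thm:gen}
There is an explicit family of monotone functions of $N$ variables, with monotone circuits of size $O(N)$, for which every $\kappa$-approximating monotone span program has size and complexity $2^{\Omega(N/\log^7N)}$.
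\end{theorem}

Every monotone function has an exact program of size at most $N2^N$, obtained from its DNF. The third theorem matches this up to the constant in the exponent.

\begin{theorem}\label{thm:xor}
There is an explicit family of monotone functions of $N$ variables in $\mathsf P$ for which every $\kappa$-approximating monotone span program has size and complexity $2^{\Omega(N)}$.
\end{theorem}

Together with Theorem~\ref{thm:jeffery}, these results give the following bounds on quantum space.

\begin{corollary}
Bounded-error monotone phase estimation algorithms need space $\Omega(\log^2\nu)$ for directed $st$-connectivity. They need space $\Omega(N/\log^7N)$ for the functions of Theorem~\ref{thm:gen}, and space $\Omega(N)$ for those of Theorem~\ref{thm:xor}.
\end{corollary}

Our last theorem shows that approximate programs are a much stronger model than exact ones.

\begin{theorem}\label{thm:sep}
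There is an explicit family of partial monotone functions of $N$ variables such that:
\begin{enumerate}
\item Some monotone span program of size and complexity $O(N)$ approximates the function with $\kappa=2^{-\Omega(N^{1/9})}$.
\item Every exact monotone span program for the function, over the real or complex numbers, has size $2^{\Omega(N^{1/9})}$.
\end{enumerate}
\end{theorem}

\subsection{Line Graphs}

\begin{proof}[Proof of Theorem~\ref{thm:stconn}]
Let $G$ be the directed path on $\ell=\lfloor(\nu/300)^{1/4}\rfloor$ vertices. Its reversible pebbling price is $s=\lceil\log(\ell+1)\rceil$~\cite{LV96}. Let $M=280\ell^3$.

The function $\Gen_{G,M}$ is $st$-connectivity on a digraph with $\ell$ layers of $M$ vertices each. The variables of the source clause are the edges that leave the start vertex. Those of the sink clause are the edges that enter the end vertex, and the remaining variables are the edges between consecutive layers.

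This digraph has $\ell M+2\le\nu$ vertices, so $\Gen_{G,M}$ is obtained from $st$-connectivity on $\nu$ vertices by fixing variables to~$0$. Both bounds in Theorem~\ref{thm:main} are $\Omega(\ell^s)=\nu^{\Omega(\log\nu)}$.
\end{proof}

\subsection{Graphs of Maximal Pebbling Price}

Paul, Tarjan and Celoni~\cite{PTC77} constructed DAGs with $n$ vertices and indegree~$2$ that need $\Omega(n/\log n)$ pebbles, even if pebbles may be removed freely. The construction is explicit when it uses the superconcentrators of~\cite{GG81}. Adding a binary tree above the sinks makes the sink unique.

\begin{proof}[Proof of Theorem~\ref{thm:gen}]
Let $G$ be such a graph. Its reversible pebbling price is $s=\Omega(n/\log n)$. Choose an even $M=\Theta(\log^2n)$ with $M\ge280(n/s)^2$. The function $\Gen_{G,M}$ has $N=O(nM^3)=O(n\log^6n)$ variables and monotone circuits of size $O(N)$. Both bounds in Theorem~\ref{thm:main} are $\Omega(2^s)$, and $s=\Omega(N/\log^7N)$.
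\end{proof}

\subsection{Expander Graphs}

No DAG of constant indegree has linear pebbling price, so Theorem~\ref{thm:xor} needs another formula. We use Tseitin formulas, whose axioms are binomials in the variables $\xi_i$. Here too a connected component gives a design, now with values $0$ and $\pm1$. This design is due to Grigoriev~\cite{Gri98}; see also~\cite{BGIP01}.

Let $H$ be a $3$-regular graph on $r$ vertices, and write $\partial B$ for the set of edges that leave a vertex set~$B$. Assume that $|\partial B|\ge\delta|B|$ whenever $|B|\le r/2$. Explicit families of such graphs exist for some constant $\delta>0$~\cite{HLW06}.

Choose signs $c_v$, one for each vertex, with product $-1$. The formula $F$ has a variable for each of the $n=3r/2$ edges. For each vertex $v$ it has four clauses that express $\xi_{\partial\{v\}}=c_v$. Multiplying these equations shows that $F$ is unsatisfiable.

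\begin{lemma}\label{lem:tseitin}
For large $r$, the formula $F$ has a bounded $(s-1)$-design with $s=\lfloor\delta r/3\rfloor$.
\end{lemma}

\begin{proof}
Let $|T|<s$. If $T$ is not of the form $\partial B$, put $D(\xi_T)=0$. Otherwise $B$ is determined up to complementation, because $H$ is connected. By expansion, the smaller of the two choices has $|B|<r/3$. For this choice put $D(\xi_T)=\prod_{v\in B}c_v$. Then $D(1)=1$ and $D$ is bounded.

Suppose that $|T\cup\partial\{v\}|<s$. Then $T$ is a cut if and only if $T\mathbin\triangle\partial\{v\}$ is. In that case their small sides are $B$ and $B\mathbin\triangle\{v\}$, since the complement of the latter set has more than $r/3$ vertices. In both cases
\[
D\bigl((1-c_v\xi_{\partial\{v\}})\,\xi_T\bigr)=0 .
\]
Each clause $C$ at $v$ satisfies $A_C=\frac12(1-c_v\xi_{\partial\{v\}})A_C$. Expanding $A_C$ into monomials in the variables of $\partial\{v\}$ shows that $D$ is a design.
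\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:xor}]
Take an even constant $M\ge280(n/s)^2$. Then $\Lift_M(F)$ has $N=\Theta(r)$ variables, and both bounds in Theorem~\ref{thm:lift} are $\Omega(2^s)=2^{\Omega(N)}$.

It remains to give a total extension in~$\mathsf P$. Given $w$, consider the pairs $(v,\alpha)$ such that $w_{C,\alpha}=1$ for all four clauses $C$ at~$v$. For each such pair, write down the equation $\xi_{\partial\{v\}}(y[\alpha])=c_v$ in an unknown table~$y$. Accept if this system of parity equations has no solution. This function is monotone and is computed by Gaussian elimination. It accepts every $w^\pi$ and rejects every~$w^y$.
\end{proof}

\subsection{Doubling Formulas}\label{sec:doubling}

For Theorem~\ref{thm:sep} we use a form of the weak pigeonhole principle. It asserts that a complete binary tree of height $b$ fits into levels of width~$b$.

Let $b\ge4$. Level $0$ consists of a single \emph{slot} $o$, and each of the levels $1,\dots,b$ consists of $b$ slots. The variable $x_u$ says that the slot $u$ is occupied. For $c\in\{0,1\}$ and slots $u,v$ on consecutive levels, the variable $x^c_{u,v}$ says that $v$ holds child number $c$ of~$u$. The equations are
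\begin{equation}\label{eq:doubling}
x_o=1,\qquad
\sum_v x^c_{u,v}=x_u\quad(u\text{ not on level }b,\ c\in\{0,1\}),\qquad
\sum_{u,c}x^c_{u,v}=x_v\quad(v\ne o).
\end{equation}

We break up each sum $e_1+\dots+e_k=x$ with new Boolean variables $r_1,\dots,r_k$. It is replaced by the equations $r_1=e_1$, $r_j=r_{j-1}+e_j$ for $1<j\le k$, and $r_k=x$. We call these equations, together with $x_o=1$, \emph{short}. For each short equation and each assignment to its variables that violates it, the formula $F_b$ has a clause that excludes this assignment. Thus $F_b$ is a $3$-CNF formula with $n=\Theta(b^3)$ variables and $\Theta(b^3)$ clauses.

Let $X_i$ be the sum of the variables $x_u$ on level~$i$.

\begin{lemma}\label{lem:approxref}
There are numbers $\gamma_C$ with $|\gamma_C|\le2$ such that $1=\sum_{C\in F_b}\gamma_CA_C+2^{-b}X_b$ on the whole cube. In particular $F_b$ is unsatisfiable.
\end{lemma}

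\begin{proof}
We have
\[
1-2^{-b}X_b=(1-X_0)+\sum_{i=0}^{b-1}2^{-i-1}(2X_i-X_{i+1}).
\]
Here $2X_i-X_{i+1}$ is the sum of the forms $x_u-\sum_vx^c_{u,v}$ for $u$ on level $i$ and $c\in\{0,1\}$, and the forms $\sum_{u,c}x^c_{u,v}-x_v$ for $v$ on level $i+1$. Write each short equation as $E=0$. The right-hand side is then a combination of the forms $E$ with coefficients of absolute value at most~$1$. Each $E$ is a combination of the functions $A_C$ of its own clauses, with the values of $E$ as coefficients, and these lie in $[-2,2]$. Finally, a satisfying assignment would have $X_b=2^b>b$.
\end{proof}

The next design comes from evaluating the probabilities for a random embedding of the tree formally, although no embedding exists. This device is familiar from lower bounds for the knapsack problem~\cite{Gri01}.

\begin{lemma}\label{lem:doubling}
The formula $F_b$ has an $(s-1)$-design with $s=\lfloor b/2\rfloor$.
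\end{lemma}

\begin{proof}
Let $q$ be a monomial in the variables of~\eqref{eq:doubling}. It \emph{touches} the slots that occur as subscripts in it. Let $k_i$ be the number of touched slots on level $i$, and let $b_i$ be the total number of slots on that level.

A \emph{placement} of $q$ is an injective, level-preserving map $\phi$ from the touched slots to the complete binary tree of height~$b$, such that $\phi(v)$ is child number $c$ of $\phi(u)$ whenever $x^c_{u,v}$ occurs in~$q$. Define
\[
D(q)=\frac{\text{number of placements of }q}{\prod_i b_i(b_i-1)\cdots(b_i-k_i+1)}
\]
and extend $D$ linearly. Then $D(1)=1$, and $D(q)$ depends only on the set of variables in~$q$. By injectivity, $D(q)=0$ if $q$ contains two different summands of one of the sums in~\eqref{eq:doubling}.

We next show that $D$ respects each equation in~\eqref{eq:doubling} after multiplication by a monomial $q$ of degree less than~$s$. Such a monomial touches at most $b-2$ slots. The identity $D(qx_o)=D(q)$ is immediate.

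For the second equation, consider a placement $\phi$ of $qx_u$, and look at child number $c$ of~$\phi(u)$. If this child is $\phi(v)$ for a touched slot $v$, then $\phi$ contributes to $D(qx^c_{u,v})$ for this $v$ only, with the same denominator. Otherwise let $p\ge1$ be the number of untouched slots on the next level. Then $\phi$ extends uniquely to a placement of $qx^c_{u,v}$ for each of these $p$ slots $v$, and the denominator is multiplied by~$p$. Hence $\sum_vD(qx^c_{u,v})=D(qx_u)$.

The third equation is handled in the same way, starting from a placement $\phi$ of $qx_v$ and looking at the parent of~$\phi(v)$. The value of $c$ is determined by $\phi(v)$. If the parent is the root and is not in the image of $\phi$, then $o$ is untouched, so again $p\ge1$.

Extend $D$ to the remaining variables by substituting $e_1+\dots+e_j$ for~$r_j$. This turns $r_j^2-r_j$ into $\sum_{i\le j}(e_i^2-e_i)+\sum_{i\ne i'}e_ie_{i'}$, and $D$ vanishes on all multiples of this polynomial. So $D$ is well defined on functions on the cube.

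Under the substitution, each short equation $E=0$ becomes either trivial or one of the equations~\eqref{eq:doubling}. Hence $D(Eq)=0$ for all polynomials $q$ of degree less than~$s$. If $C$ is a clause of $E$, then $A_C$ is a scalar multiple of $EA_C$ as a function. It follows that $D(A_C\xi_T)=0$ whenever $|T|+|I_C|<s$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sep}]
Let $s=\lfloor b/2\rfloor$ and $M=2\lceil2en/s\rceil=\Theta(b^2)$. The function $\Lift_M(F_b)$ has $N=\Theta(b^9)$ variables. Item~2 follows from Lemma~\ref{lem:doubling} and Proposition~\ref{pr:exact}.

For item~1 we take a matrix with one row for each table $y$, and the all-ones vector as target. For each variable $w_{C,\alpha}$ there is a column with that label and with entries $A_C(y[\alpha])$. For each slot $u$ on level $b$ and each pointer $p$ there is a column labelled~$0$. Its entry is the $0/1$ value of $x_u$ that $p$ reads from~$y$. The size is $N+bM=O(N)$.

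The unit vector of row $y$ is a negative witness for $w^y$, of size at most $W_-=N+bM$. By Lemma~\ref{lem:approxref}, a positive witness for $w^\pi$ puts weight $\gamma_C$ on each column $(C,\pi_C)$ and weight $2^{-b}$ on each column $(u,\pi_u)$. Its size is $O(n)$ and its error is $b\,4^{-b}$. So we may take $\kappa=b\,4^{-b}W_-=2^{-\Omega(b)}$, and the complexity is $O(\sqrt{nN})=O(N)$.
\end{proof}

The same construction gives a program of polynomial size whenever $M$ is polynomial in~$b$. Hence the word ``bounded'' cannot be removed from Theorem~\ref{thm:lift}.

\section{Concluding Remarks}\label{sec:concl}

We have shown that approximate monotone span programs for lifted pebbling formulas have the same size exponent as the switching networks obtained from reversible pebblings. This gives exponential lower bounds for a model in which only a quasi-polynomial bound was known. Our results concern monotone programs only, and they do not give space lower bounds for unrestricted quantum algorithms.

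The separation in Theorem~\ref{thm:sep} is for a partial function. We do not know whether approximation can give a superpolynomial saving for a total function.

The size bound in Theorem~\ref{thm:main} needs $M$ to be at least of order $(n/s)^2$, whereas the complexity bound is already exponential in $s$ for constant~$M$. Removing this restriction would improve the exponent in Theorem~\ref{thm:gen} to $\Omega(N/\log N)$.

One can also consider a different monotone model of quantum space. It estimates the smallest eigenvalue of $H_0+\sum_jw_jH_j$ to inverse-polynomial precision, where the $H_j$ are positive semidefinite. Our averaging argument relies on the normalization $\omega_y\tau=1$, which has no counterpart when the low-energy vectors of different $0$-inputs point in unrelated directions. It would be interesting to know whether directed connectivity is hard in this model too.

\begin{thebibliography}{dRMN{\etalchar{+}}20}
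\providecommand{\etalchar}[1]{$^{#1}$}
\small

\bibitem[AE25]{AE25} S.~Apers and R.~Edenhofer. Directed $st$-connectivity with few paths is in quantum logspace. In \emph{CCC}, 2025.

\bibitem[Ben89]{Ben89} C.~H. Bennett. Time/space trade-offs for reversible computation. \emph{SIAM J. Comput.}, 18(4), 1989.

\bibitem[BGIP01]{BGIP01} S.~Buss, D.~Grigoriev, R.~Impagliazzo, and T.~Pitassi. Linear gaps between degrees for the polynomial calculus modulo distinct primes. \emph{J. Comput. Syst. Sci.}, 62(2), 2001.

\bibitem[BGW99]{BGW99} L.~Babai, A.~G\'al, and A.~Wigderson. Superpolynomial lower bounds for monotone span programs. \emph{Combinatorica}, 19(3), 1999.

\bibitem[BR12]{BR12} A.~Belovs and B.~W. Reichardt. Span programs and quantum algorithms for $st$-connectivity and claw detection. In \emph{ESA}, 2012.

\bibitem[Bus98]{Bus98} S.~Buss. Lower bounds on Nullstellensatz proofs via designs. In \emph{Proof Complexity and Feasible Arithmetics}, AMS, 1998.

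\bibitem[CP14]{CP14} S.~M. Chan and A.~Potechin. Tight bounds for monotone switching networks via Fourier analysis. \emph{Theory of Computing}, 10(15), 2014.

\bibitem[dRMNPRV20]{dRMNPRV20} S.~F. de~Rezende, O.~Meir, J.~Nordstr\"om, T.~Pitassi, R.~Robere, and M.~Vinyals. Lifting with simple gadgets and applications to circuit and proof complexity. In \emph{FOCS}, 2020.

\bibitem[dRMNR20]{dRMNR20} S.~F. de~Rezende, O.~Meir, J.~Nordstr\"om, and R.~Robere. Nullstellensatz size-degree trade-offs from reversible pebbling. arXiv, January 2020. Preliminary version in \emph{CCC}, 2019.

\bibitem[GG81]{GG81} O.~Gabber and Z.~Galil. Explicit constructions of linear-sized superconcentrators. \emph{J. Comput. Syst. Sci.}, 22(3), 1981.

\bibitem[Gri98]{Gri98} D.~Grigoriev. Tseitin's tautologies and lower bounds for Nullstellensatz proofs. In \emph{FOCS}, 1998.

\bibitem[Gri01]{Gri01} D.~Grigoriev. Complexity of Positivstellensatz proofs for the knapsack. \emph{Computational Complexity}, 10(2), 2001.

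\bibitem[HLW06]{HLW06} S.~Hoory, N.~Linial, and A.~Wigderson. Expander graphs and their applications. \emph{Bull. Amer. Math. Soc.}, 43(4), 2006.

\bibitem[IJ19]{IJ19} T.~Ito and S.~Jeffery. Approximate span programs. \emph{Algorithmica}, 81(6), 2019.

\bibitem[Jef20]{Jef20} S.~Jeffery. Span programs and quantum space complexity. In \emph{ITCS}, 2020. Journal version in \emph{Theory of Computing}, 18, 2022.

\bibitem[KW93]{KW93} M.~Karchmer and A.~Wigderson. On span programs. In \emph{Structure in Complexity Theory}, 1993.

\bibitem[LV96]{LV96} M.~Li and P.~Vit\'anyi. Reversibility and adiabatic computation: trading time and space for energy. \emph{Proc. Royal Soc. London A}, 452, 1996.

\bibitem[Pot17]{Pot17} A.~Potechin. Bounds on monotone switching networks for directed connectivity. \emph{J. ACM}, 64(4), 2017.

\bibitem[PR17]{PR17} T.~Pitassi and R.~Robere. Strongly exponential lower bounds for monotone computation. In \emph{STOC}, 2017.

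\bibitem[PR18]{PR18} T.~Pitassi and R.~Robere. Lifting Nullstellensatz to monotone span programs over any field. In \emph{STOC}, 2018.

\bibitem[PTC77]{PTC77} W.~J. Paul, R.~E. Tarjan, and J.~R. Celoni. Space bounds for a game on graphs. \emph{Math. Systems Theory}, 10, 1977.

\bibitem[Rei09]{Rei09} B.~W. Reichardt. Span programs and quantum query complexity: the general adversary bound is nearly tight for every Boolean function. In \emph{FOCS}, 2009.

\bibitem[RM99]{RM99} R.~Raz and P.~McKenzie. Separation of the monotone NC hierarchy. \emph{Combinatorica}, 19(3), 1999.

\bibitem[RPRC16]{RPRC16} R.~Robere, T.~Pitassi, B.~Rossman, and S.~A. Cook. Exponential lower bounds for monotone span programs. In \emph{FOCS}, 2016.

\bibitem[She11]{She11} A.~A. Sherstov. The pattern matrix method. \emph{SIAM J. Comput.}, 40(6), 2011.

\end{thebibliography}
\end{document}
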